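\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[USenglish]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Optimal Harnack-type inequalities]
{Optimal Harnack-type inequalities for a perturbed singular Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, the best bound for $\inf_\om v$ in terms of $S=\sup_K v$, $K\Subset\om$, which holds uniformly in $\eps$ for the solutions of
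\[
-\D v=(\eps^2+|x|^2)^{\al}V(x)e^{v}\qquad\text{in }\om\subset\R^2 .
\]
We cover every $\al>-1$, allow discontinuous potentials $0<a\leq V\leq b$, and assume nothing about the mass or the boundary values. For instance, if $0<\al<1$ and $V$ is H\"older continuous, the optimal inequality for large $S$ is
\[
(1-\al)S+2\al\log(S\log S)+(1+\al)\inf_\om v\leq C .
\]
For $|\al|<1$ we also characterize the moduli of continuity of the potential for which the ``$\sup+C\inf$'' inequality holds with the endpoint constant $\max\{1,\frac{1+\al}{1-\al}\}$. These results answer questions of Bartolucci, Cosentino and Wu, and of Cosentino.
\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\R^2$ be a bounded domain with $0\in\om$. We study the equation
\begin{equation}\label{eq}
-\D v=(\eps^2+|x|^2)^{\al}V(x)e^{v}\qquad\text{in }\om,
\end{equation}
where $\eps\in[0,1]$, $\al>-1$ and $V$ is a measurable function such that
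\begin{equation}\label{ab}
0<a\leq V\leq b<+\ii .
\end{equation}
By a solution we mean a continuous distributional solution. For $\eps=0$ the weight describes a conical singularity of order $\al$. For $\eps>0$ it models a fixed vortex in Onsager's mean field theory of turbulent flows, see \cite{BCW0,BCW2}. A basic tool in the blow up analysis of \eqref{eq} is an inequality of the form
\begin{equation}\label{supinf}
\sup_K v+C_1\inf_\om v\leq C_2,
\end{equation}
where $K\subset\om$ is compact and the constants are independent of $v$ and $\eps$.

\medskip

We begin with a short account of earlier work. For $\al=0$, \eqref{supinf} was conjectured by Brezis and Merle \cite{BM} and proved by Shafrir \cite{S}. Brezis, Li and Shafrir \cite{BLS} obtained $C_1=1$ for Lipschitz potentials. Chen and Lin \cite{CL} obtained $C_1=1/\ka$ under the assumption
\begin{equation}\label{CL}
\frac{V(x)}{V(y)}\leq\frac1{\ka^2}+\frac{A}{|\log|x-y||}\qquad\text{for }x,y\in\om,\quad 0<|x-y|\leq\tfrac12,
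\end{equation}
where $A\geq0$ and $\ka\in[\sqrt{a/b},1]$. For $\ka=\sqrt{a/b}$ this is no restriction at all, and H\"older continuous potentials satisfy it with $\ka=1$.

For $\eps=0$ and $\al\in(-1,0)$, the results of \cite{S,BLS} were extended by Bartolucci \cite{B0,B2}. In the same setting Cosentino \cite{Cos} proved \eqref{supinf} under \eqref{CL} for every $C_1>1/\ka$, and left open the case $C_1=1/\ka$. For $\eps=0$, $\al>0$ and Lipschitz $V$, Bartolucci and Cosentino \cite{BC} have recently obtained $C_1=1$, after the partial results in \cite{BCLT,T1}.

Estimates which are uniform in $\eps>0$ are of a different nature. For $\al>1$ there is blow up without concentration (\cite{LLTY}), so that \eqref{supinf} fails for every $C_1$. Bartolucci, Cosentino and Wu \cite{BCW0} considered sequences of solutions with $\eps_n\to0^+$, $\al_n\to\al\in(-1,1)$ and continuous potentials $V_n$ which satisfy \eqref{ab} and converge locally uniformly. They proved \eqref{supinf} for every
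\begin{equation}\label{Cstar}
C_1>C_*(\al):=\max\Big\{1,\frac{1+\al}{1-\al}\Big\},
\end{equation}
and asked whether the value $\frac{1+\al}{1-\al}$ is admissible for $\al\in(0,1)$, possibly under stronger hypotheses. In \cite{BCW2} they reached this value by the method of moving planes, assuming that the potentials converge in $C^1$ and that both the total mass and the boundary oscillation of the solutions are bounded. At $\al=1$ the resulting inequality reduces to $\inf_\om v\leq C$.

\medskip

In this paper we find the exact relation between the supremum and the infimum. For $\al>0$ it is in general not linear. Put
\[
\mu=\min\Big\{\ka,\frac{\ka-\al}{1+\al}\Big\},\qquad \beta=\frac{(1+\ka)\,\al_+}{\ka(1+\al)},
\]
where $\al_+=\max\{\al,0\}$, and define, for $S\geq3$,
\[
\Phi(S)=\begin{cases}
\ka S, &\text{if } -1<\al\leq0,\\
\mu S+\beta\log S, &\text{if } 0<\al<\ka<1,\\
\mu S+\beta\log(S\log S), &\text{if } 0<\al<\ka=1,\\
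2\log S, &\text{if } \al=\ka,\\
0, &\text{if } \al>\ka.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\al>-1$, $\ka\in[\sqrt{a/b},1]$, $A\geq0$, and let $K\subset\om$ be compact. There is a constant $C$, depending only on $\al,a,b,\ka,A,K,\om$, with the following properties.
\begin{itemize}
\item[(i)] If $\eps\in[0,1]$, $V$ satisfies \eqref{ab} and \eqref{CL}, and $v$ solves \eqref{eq} with $\sup_Kv\geq3$, then
\begin{equation}\label{main}
\Phi\big(\sup_Kv\big)+\inf_\om v\leq C .
\end{equation}
\item[(ii)] Suppose that $0\in K$. For every large $S$ there are $\eps\in(0,1]$, a Lipschitz function $V$ with $\ka^2b\leq V\leq b$, and a solution $v$ of \eqref{eq}, such that
\[
\sup_Kv=S\qquad\text{and}\qquad\Phi(S)+\inf_\om v\geq-C .
\]
Moreover $\eps\to0^+$ as $S\to+\ii$.
\end{itemize}
\end{theorem}

For $\ka=1$ the potential in (ii) is constant, so no further regularity of $V$ can improve \eqref{main}. At the threshold $\al=\ka=1$ we see that \eqref{supinf} fails for every $C_1$, and that its optimal substitute is $2\log(\sup_Kv)+\inf_\om v\leq C$. We state the linear part of \eqref{main} separately, together with its uniformity in $\al$.

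\begin{theorem}\label{thm:linear}
Let $-1<\al<\ka$ and $\eps\in[0,1]$, and let $V$ satisfy \eqref{ab} and \eqref{CL}. Then every solution of \eqref{eq} satisfies \eqref{supinf} with
\[
C_1=\frac1\mu=\max\Big\{\frac1\ka,\frac{1+\al}{\ka-\al}\Big\}.
\]
The constant $C_2$ depends only on $a,b,\ka,A,K,\om$ and on a compact subset of $(-1,\ka)$ containing $\al$.
\end{theorem}

For $\ka=1$ this gives the endpoint inequality of \cite{BCW2} with no bound on the mass or on the boundary oscillation, and with a logarithmic modulus of continuity in place of $C^1$ convergence. For $\eps=0$ and $\al<0$ it solves the problem left open in \cite{Cos}. It also gives \eqref{supinf} in the setting \eqref{Cstar} of \cite{BCW0}. Indeed, on any subdomain $\om'\Subset\om$ the potentials $V_n$ are equicontinuous, and so they satisfy \eqref{CL} with $\ka$ as close to $1$ as we wish and $A$ independent of $n$. Note that \eqref{supinf} bounds $\inf_\om v$ from above, so that $C_1$ can always be increased. The theorem of \cite{BC} is specific to $\eps=0$ and is not contained in our results.

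\medskip

It remains to decide whether $C_1=C_*(\al)$ is admissible under the sole hypotheses of \cite{BCW0}. It is not, and we can say exactly how much continuity is needed.

\begin{theorem}\label{thm:modulus}
Let $\al\in(-1,1)$, $a<b$, and let $K\subset\om$ be compact with $0\in K$. Let $\omega:[0,+\ii)\to[0,+\ii)$ be continuous, concave and nondecreasing, with $\omega(0)=0$. The following are equivalent.
\begin{itemize}
\item[(a)] There is $C_2$ such that \eqref{supinf} holds with $C_1=C_*(\al)$ for all solutions of \eqref{eq}, whenever $\eps\in(0,1]$ and $V$ satisfies \eqref{ab} and
\begin{equation}\label{modulus}
|\log V(x)-\log V(y)|\leq\omega(|x-y|),\qquad x,y\in\om .
\end{equation}
\item[(b)] $\displaystyle\limsup_{r\to0^+}\Big[\omega(r)\log\tfrac1r-\frac{2\al_+}{1+\al}\Big(\log\log\tfrac1r+\log\log\log\tfrac1r\Big)\Big]<+\ii$.
\end{itemize}
If {\rm(b)} fails, then $\sup_Kv_n+C_*(\al)\inf_\om v_n\to+\ii$ for a sequence of solutions with $\eps_n\to0^+$, whose potentials satisfy \eqref{ab}, \eqref{modulus} and converge uniformly to the constant $b$.
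\end{theorem}

The proofs use neither blow up limits nor moving planes. We show that the mass of a disk, as a function of the radius, satisfies a Riccati inequality. This yields a minimal mass lemma with a rate of convergence, from which Theorem \ref{thm:linear} follows by one integration. The Riccati inequality comes from Huber's isoperimetric inequality \cite{Hu} by a level set argument of the kind used by Bandle \cite{Ban} and Suzuki \cite{Suz}, and applied to ``$\sup+\inf$'' estimates in \cite{CL,Cos}. The logarithmic terms appear because, for $\al>0$, the weight forces a bubble to carry slightly more than the minimal mass. We estimate this excess by a monotonicity formula. For $\ka=1$ it has the size familiar from the expansion of Chen and Lin \cite{CL2} for mean field equations with smooth data.

\medskip

Section \ref{sec2} contains the minimal mass lemma. In Section \ref{sec3} we prove Theorem \ref{thm:linear} and treat the range $\al\geq\ka$. The logarithmic terms are obtained in Section \ref{sec4}, and the examples are constructed in Section \ref{sec5}. Huber's inequality is stated in the appendix.

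\section{A Quantitative Minimal Mass Lemma}\label{sec2}

Throughout the paper $c$ and $C$ denote positive constants which depend only on $\al,a,b,\ka,K,\om$ and on $A$ or $\omega$. The same convention applies to the symbol $O(1)$ and to the word ``large''. In Sections \ref{sec2} and \ref{sec3} all constants are uniform for $\al$ in compact subsets of $(-1,+\ii)$.

Let $d=\min\{\frac14,\frac13\operatorname{dist}(K,\pa\om)\}$. Let $v$ solve \eqref{eq}, with $V$ satisfying \eqref{ab}, and fix a point $x_0$ with $\operatorname{dist}(x_0,K)\leq d$. For $0<s\leq d$ we write $B_s=B_s(x_0)$, and we denote by $\bar f(s)$ the mean value of a function $f$ on $\pa B_s$. We set
\begin{gather*}
h=\al\log(\eps^2+|x|^2),\qquad u=v+h,\qquad M(s)=\int_{B_s}Ve^{u},\\
S=v(x_0),\qquad \rho=(\eps^2+|x_0|^2)^{1/2}.
\end{gather*}
By Green's formula,
\begin{equation}\label{mean}
\bar v(s)=S-\int_0^s\frac{M(r)}{2\pi r}\,dr,\qquad\text{and clearly}\qquad\inf_\om v\leq\bar v(d).
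\end{equation}
The mean value of $\log(\eps^2+|x|^2)$ on $\pa B_s$ is at least $\log\rho^2$ by subharmonicity. It is at least $\log s^2$ by comparison with $\log|x|^2$, and at most $\log(\rho^2+s^2)$ by Jensen's inequality. Therefore
\begin{equation}\label{hbar}
\bar h(s)=2\al\log\max\{\rho,s\}+O(1),\qquad\text{and}\qquad\bar h(s)\geq2\al\log s\quad\text{if }\al\geq0 .
\end{equation}
The natural length scale at $x_0$ is the unique $\tau>0$ such that
\begin{equation}\label{tau}
\tau^2\max\{\rho,\tau\}^{2\al}e^S=1 .
\end{equation}
We put
\[
\hat\rho=\max\{\rho,\tau\},\qquad L=\log\frac1\tau,\qquad\ell=\log\frac{\hat\rho}{\tau}\geq0,
\]
so that
\begin{equation}\label{SL}
S=2L-2\al\log\hat\rho=2(1+\al)L-2\al\ell .
\end{equation}
If $S$ is large, then $\tau<1$ and $\ell\leq L+C$, whence $cL\leq S\leq CL$.

Next we define the nonincreasing function
\[
\theta(s)=\begin{cases}1,&\text{if }\al\geq0,\\ \max\{1+\al,\,1-4s^2/\rho^2\},&\text{if }\al<0,\end{cases}
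\]
where $\theta\equiv1+\al$ if $\al<0$ and $\rho=0$. For $\eps>0$ we have $\D h=4\al\eps^2(\eps^2+|x|^2)^{-2}$. The integral of this function over $\R^2$ is $4\pi\al$, and its modulus is at most $16|\al|/\rho^2$ in $B_{\rho/2}$. Hence $\int_{B_s}(\D h)^-\leq4\pi(1-\theta(s))$. By Lemma \ref{huber}, for $\eps>0$,
\begin{equation}\label{iso}
\Big(\int_{\pa D}e^{(h+H)/2}\Big)^2\geq4\pi\theta(s)\int_De^{h+H}
\end{equation}
whenever $D\subset B_s$ is a smooth simply connected domain and $H$ is harmonic near $\overline D$.

\begin{lemma}\label{riccati}
Let $0<s\leq d$ and assume that $a_0\leq V\leq a_0/k^2$ in $B_s$, where $a_0>0$ and $0<k\leq1$. Put $\theta=\theta(s)$ and
\[
q(r)=\frac{M(r)}{4\pi\theta}-1,\qquad F(q)=\begin{cases}k^2(1-q^2),&\text{if }q\leq0,\\ k^2-q^2,&\text{if }q\geq0.\end{cases}
\]
Let $H_r$ be the harmonic function in $B_r$ which equals $v$ on $\pa B_r$. Then
\begin{align}
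\frac{a_0}{2\pi}\int_{B_r}e^{h+H_r}&\geq\theta F(q(r))\qquad\text{for every }r\in(0,s],\label{area}\\
rq'(r)&\geq\theta F(q(r))\qquad\text{for a.e. }r\in(0,s).\label{ric}
\end{align}
\end{lemma}

\begin{proof}
Put $w=v-H_r$ and $\varphi=h+H_r$, so that $-\D w=Ve^{\varphi+w}$ in $B_r$ and $w=0$ on $\pa B_r$. Assume first that $\eps>0$ and that $w$ is smooth in $B_r$. For $0\leq t\leq\max w$ let
\[
\mathcal A(t)=\int_{\{w>t\}}e^{\varphi},\qquad m(t)=\int_{\{w>t\}}Ve^{\varphi+w},\qquad Q(t)=\frac{m(t)}{4\pi\theta}-1 .
\]
Since $\D w<0$, the critical set of $w$ has measure zero. By the coarea formula $\mathcal A$ and $m$ are absolutely continuous, and
\begin{equation}\label{coarea}
k^2(-m')\leq a_0e^t(-\mathcal A')\leq-m'\qquad\text{a.e.}
\end{equation}
Almost every $t>0$ is a regular value of $w$. For such $t$ the components of $\{w>t\}$ are smooth, and they are simply connected by the minimum principle. We apply \eqref{iso} to each of them and use the Cauchy--Schwarz inequality to get
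\[
4\pi\theta\mathcal A\leq\Big(\int_{\{w=t\}}e^{\varphi/2}\Big)^2\leq\int_{\{w=t\}}|\nabla w|\int_{\{w=t\}}\frac{e^\varphi}{|\nabla w|}=m\,(-\mathcal A').
\]
Thus $-(e^t\mathcal A)'\geq-Q\,e^t(-\mathcal A')$. Using the first inequality in \eqref{coarea} where $Q\leq0$, and the second where $Q\geq0$, we find
\[
-a_0(e^t\mathcal A)'\geq-2\pi\theta\,(F(Q))'\qquad\text{a.e.}
\]
Both $\mathcal A$ and $F(Q)$ vanish at $t=\max w$. An integration gives $a_0\mathcal A(0)\geq2\pi\theta F(Q(0))$, which is \eqref{area}.

In the general case, let $h_j$ be defined as $h$, with $\eps+1/j$ in place of $\eps$. This increases $\rho$, so \eqref{iso} holds for $h_j$ with the same $\theta$. Choose functions $v_j,V_j$, smooth on $\overline B_r$, such that $v_j\to v$ uniformly, $V_j\to V$ a.e. and $a_0\leq V_j\leq a_0/k^2$. Let $w_j$ solve $-\D w_j=V_je^{h_j+v_j}$ in $B_r$, with $w_j=0$ on $\pa B_r$. The right hand sides converge to $Ve^u$ in $L^p(B_r)$ for some $p>1$, so $w_j\to w$ uniformly. Hence
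\[
-\D w_j=\widetilde V_je^{h_j+H_r+w_j},\qquad a_0-o(1)\leq\widetilde V_j:=V_je^{v_j-H_r-w_j}\leq a_0/k^2+o(1).
\]
The previous argument applies to $w_j$, and \eqref{area} follows as $j\to\ii$.

Finally, let $r\neq|x_0|$. Apply \eqref{iso} to $h_j+H_r$ on $B_{r'}$, let $r'\uparrow r$, and then let $j\to\ii$. For a.e. $r$ we obtain
\[
4\pi\theta\int_{B_r}e^{h+H_r}\leq\Big(\int_{\pa B_r}e^{u/2}\Big)^2\leq2\pi r\int_{\pa B_r}e^u\leq\frac{2\pi r}{a_0}M'(r).
\]
Together with \eqref{area}, this gives \eqref{ric}.
\end{proof}

The minimal masses of entire solutions with a pinched potential are known, see \cite{CL} for $\al=0$, and \cite{Cos} and its references for $\al<0$. The next lemma says that they are approached at a definite rate by every local solution.

\begin{lemma}[Quantitative Minimal Mass Lemma]\label{minmass}
Let $\tau\leq s\leq d$ and $k\in[\ka/2,1]$, and assume that $k^2\sup_{B_s}V\leq\inf_{B_s}V$. Then
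\[
M(s)\geq4\pi\theta(s)(1+k)-C\Big(\frac\tau s\Big)^{2k\theta(s)} .
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{riccati}. The function $q$ is increasing, and \eqref{ric} implies
\begin{equation}\label{growth}
rM'(r)\geq\theta k^2M(r)\qquad\text{a.e. on }\{q\leq0\}.
\end{equation}
We claim that $M(\tau)\geq c$. This is obvious if $q(\tau)\geq0$. Otherwise \eqref{mean} and \eqref{growth} give $S-\bar v(r)\leq M(\tau)/(2\pi\theta k^2)\leq2/k^2$ for $r\leq\tau$. Then Jensen's inequality, \eqref{hbar} and \eqref{tau} yield
\[
M(\tau)\geq2\pi a\int_{\tau/2}^\tau e^{\bar h(r)+\bar v(r)}r\,dr\geq c\,\tau^2\hat\rho^{2\al}e^S=c .
\]
By the claim and \eqref{growth}, there is a constant $C_0\geq1$ such that $q\geq0$ on $[C_0\tau,s]$. If $s\leq C_0\tau$, the lemma holds trivially with a large $C$. Otherwise we integrate $rq'\geq\theta(k^2-q^2)$ on $[C_0\tau,s]$ and find
\[
q(s)\geq k\tanh\Big(k\theta\log\frac{s}{C_0\tau}\Big)\geq k-2\Big(\frac{C_0\tau}{s}\Big)^{2k\theta}.\qedhere
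\]
\end{proof}

\section{The endpoint ``Sup+C Inf'' estimate}\label{sec3}

Since $\inf_\om v\leq\sup_Kv$, all our upper bounds are trivial when $\sup_Kv$ is bounded from above. So we assume from now on that $S$, and hence $L$, is large. In this section $V$ satisfies \eqref{CL}. Then $k^2\sup_{B_{\sqrt\tau}}V\leq\inf_{B_{\sqrt\tau}}V$, where
\begin{equation}\label{k}
k=\Big(\frac1{\ka^2}+\frac{4A}L\Big)^{-1/2}\in\Big[\ka-\frac{2A}L,\,\ka\Big].
\end{equation}
For $\tau\leq s\leq\sqrt\tau$ we apply Lemma \ref{minmass}. For $s\geq\sqrt\tau$ we use $M(s)\geq M(\sqrt\tau)$ and $\theta(\sqrt\tau)\geq\theta(s)$. In this way we obtain
\begin{equation}\label{massall}
M(s)\geq4\pi(1+\ka)\theta(s)-\frac CL-C\Big(\frac\tau s\Big)^{c},\qquad\tau\leq s\leq d .
\end{equation}
Both error terms have bounded integral on $(\tau,d)$ with respect to $ds/s$. By \eqref{mean},
\begin{equation}\label{basic}
\inf_\om v\leq S-2(1+\ka)\int_\tau^d\theta(s)\frac{ds}s+C .
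\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $x_0$ be a maximum point of $v$ on $K$. If $\al\geq0$, the integral in \eqref{basic} equals $L+\log d$, and $2L\geq S/(1+\al)$ by \eqref{SL}. Thus
\[
\inf_\om v\leq S-\frac{1+\ka}{1+\al}S+C=-\mu S+C .
\]
If $\al<0$, we use $\theta(s)\geq1-4s^2/\rho^2$ for $\tau<s<\hat\rho$, and $\theta(s)\geq1+\al$ for $s\geq\hat\rho$. Since $\hat\rho\leq C$, we get from \eqref{SL}
\[
\int_\tau^d\theta(s)\frac{ds}s\geq L-\al\log\hat\rho-C=\frac S2-C .
\]
Hence $\inf_\om v\leq-\ka S+C=-\mu S+C$.
\end{proof}

This also proves Theorem \ref{thm:main}(i) for $\al\leq0$.

\begin{remark}
For $\al\geq0$, \eqref{SL} gives $2L\geq S+2\al\log\rho$ as well. Since $x_0\in K$ is arbitrary in \eqref{basic}, we have, for every $\al\geq0$,
\[
\ka\,v(x)+\inf_\om v+(1+\ka)\,\al\log(\eps^2+|x|^2)\leq C,\qquad x\in K .
\]
For $\ka=1$ and $\al\leq1$, estimates of this type at the maximum point were proved in \cite[Theorem 5.1]{BCW2}, under the additional hypotheses recalled in the introduction.
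\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} for $\al\geq\ka$]
Let again $x_0$ be a maximum point of $v$ on $K$. Put $t_0=\log d$ and $z(t)=\bar v(e^t)+2(1+\al)t$. Then $z'(t)=2(1+\al)-M(e^t)/2\pi$, and so, by Jensen's inequality and \eqref{hbar},
\[
-z''\geq ae^{z}\qquad\text{a.e.}
\]
By \eqref{massall} we have $z'\leq\gamma:=2(\al-\ka)+C/L$ on $[-L/2,t_0]$. Let $T=\min\{1/\gamma,L/4\}$. On $[t_0-T,t_0]$ the function $g=z-z(t_0)+1$ is nonnegative, and
\[
-g''\geq ae^{z(t_0)}e^{g-1}\geq ae^{z(t_0)}g .
\]
We multiply by $\sin(\pi(t_0-t)/T)$ and integrate by parts twice. The boundary terms are nonpositive, so $ae^{z(t_0)}\leq\pi^2/T^2$. Consequently $\inf_\om v\leq-2\log T+C$. This is \eqref{main}, because $T\geq cS$ if $\al=\ka$, and $T\geq c$ if $\al>\ka$.
\end{proof}

\section{The logarithmic terms}\label{sec4}

In this section $0<\al<\ka$, so that $\theta\equiv1$. Assume that $\sup_Kv=v(x_*)$ is large, where $x_*\in K$. Following a standard selection argument, we take as $x_0$ a maximum point of
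\[
v(x)+4\log\Big(1-\frac{|x-x_*|}{d}\Big),\qquad|x-x_*|<d .
\]
Put $\lambda=1-|x_0-x_*|/d$. Then $S+4\log\lambda\geq v(x_*)$, and $v\leq S+4\log2$ in $B_{\lambda d/2}$. By \eqref{SL} we have $\tau\leq e^{-S/4}\leq\lambda e^{-v(x_*)/4}\leq\lambda d/2$. Hence $Ve^u\leq C\hat\rho^{2\al}e^S=C\tau^{-2}$ in $B_\tau$. In view of \eqref{mean}, we conclude that
\begin{equation}\label{select}
S\geq\sup_Kv\qquad\text{and}\qquad\bar v(\tau)=S+O(1).
\end{equation}
We set
\[
R=\tau e^{\sqrt L},\qquad\Lambda=\begin{cases}L,&\text{if }\ka<1,\\ L\log L,&\text{if }\ka=1.\end{cases}
\]
From $cL\leq S\leq CL$ and \eqref{SL} we obtain
\begin{equation}\label{PhiL}
\Phi(S)=\mu S+\beta\log\Lambda+O(1),\qquad(1+\mu)S=2(1+\ka)L-2\ka\beta\ell .
\end{equation}
The following proposition does not assume \eqref{CL}.

\begin{proposition}\label{excess}
Let $x_0$ be chosen as above and let $L$ be large. Assume that $k^2\sup_{B_R}V\leq\inf_{B_R}V$ for some $k\in[\ka-L^{-1/2},\ka]$. Then
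\[
\Phi(S)+\inf_\om v\leq2(\ka-k)L+C .
\]
\end{proposition}

\begin{proof}
Put $a_0=\inf_{B_R}V$, $q=M/4\pi-1$ and $\delta=q(R)-k$. Thus $4\pi\delta$ is the excess of $M(R)$ over the minimal mass.

\medskip
\emph{Step 1. Reduction to a lower bound for $\delta$.}
Since $(R/\tau)^{\ka-k}\leq e$, Lemma \ref{minmass} gives
\begin{equation}\label{qlow}
q(s)\geq k-C(\tau/s)^{2\ka},\qquad\tau\leq s\leq R .
\end{equation}
In particular $L\delta\geq-C$. We insert in \eqref{mean} the bound \eqref{qlow} on $[\tau,R]$ and the bound $q\geq k+\delta$ on $[R,d]$. As $L\leq2\log(d/R)\leq2L$, we get
\[
\inf_\om v\leq S-2(1+k)L-L\delta+C .
\]
By \eqref{PhiL} this reads
\[
\Phi(S)+\inf_\om v\leq2(\ka-k)L+\beta\log Y-L\delta+C,\qquad Y:=\Lambda e^{-2\ka\ell}.
\]
We are done if $Y\leq1$ or if $L\delta\geq\beta\log\Lambda$. So we assume that
\begin{equation}\label{reduce}
e^{2\ka\ell}\leq\Lambda\qquad\text{and}\qquad\delta\leq\frac{\beta\log\Lambda}L,
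\end{equation}
and we will prove that
\begin{equation}\label{goal}
L\delta\geq cY .
\end{equation}
This is enough, since $\beta\log Y-cY$ is bounded from above.

\medskip
\emph{Step 2. A monotonicity formula.}
A dot will denote the derivative $s\,d/ds$. Define
\[
p(s)=\frac{a_0}2s^2e^{\bar u(s)},\qquad X(s)=\frac{a_0}2s^2\,\overline{e^u}(s)-p(s),\qquad\nu(s)=\frac1{2\pi}\int_{B_s}\D h,
\]
where $\D h$ is $4\pi\al$ times the Dirac mass at the origin if $\eps=0$. These functions are nonnegative. Moreover $p$ and $q$ are locally absolutely continuous, $s\bar h'(s)=\nu(s)$ a.e., and
\begin{equation}\label{system}
\dot q\geq p+X,\qquad\dot p=(\nu-2q)\,p\qquad\text{a.e. in }(0,R).
\end{equation}
By \eqref{qlow} and \eqref{reduce}, since $\log(R/\tau)=\sqrt L$,
\begin{equation}\label{intq}
\int_\tau^sq(r)\frac{dr}r=\ka\log\frac s\tau+O(1),\qquad\tau\leq s\leq R .
\end{equation}
Together with \eqref{mean}, \eqref{hbar}, \eqref{tau} and \eqref{select}, this yields
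\begin{equation}\label{psize}
p(s)=e^{O(1)}\Big(\frac\tau s\Big)^{2\ka}\max\Big\{1,\frac s{\hat\rho}\Big\}^{2\al},\qquad\tau\leq s\leq R .
\end{equation}

We now use the power series argument of Carleman \cite{Car}. For a function $f$ we write
\[
f_n(s)=\frac1{2\pi}\int_0^{2\pi}f(x_0+se^{i\psi})e^{-in\psi}d\psi .
\]
Fix $s\neq|x_0|$ and consider the holomorphic function
\[
g(\zeta)=\exp\Big(\frac{\bar u(s)}2+\sum_{n\geq1}u_n(s)\zeta^n\Big)=\sum_{n\geq0}\gamma_n\zeta^n,\qquad|\zeta|<1 .
\]
In the variable $x=x_0+s\zeta$, the function $\log|g|^2$ is the harmonic extension of $u|_{\pa B_s}$. Therefore $\overline{e^u}(s)=\sum|\gamma_n|^2$, and $e^{h+H_s}\leq|g|^2$ because $h$ is subharmonic. Since $|\gamma_0|^2=e^{\bar u(s)}$ and $\gamma_1=\gamma_0u_1(s)$, it follows that
\begin{equation}\label{carleman}
X\geq p\,|u_1|^2,\qquad\frac{a_0}{2\pi}\int_{B_s}e^{h+H_s}\leq\frac{a_0}2s^2\sum_{n\geq0}\frac{|\gamma_n|^2}{n+1}\leq p+\frac X2 .
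\end{equation}

By \eqref{qlow} there is a constant $C_0\geq2$ such that $q\geq\ka/2$ on $[C_0\tau,R]$. Let
\[
E=q^2+p-k^2 .
\]
By \eqref{area}, \eqref{carleman} and \eqref{system}, almost everywhere on this interval we have
\begin{equation}\label{mono}
E\geq-\frac X2\qquad\text{and}\qquad\dot E\geq2qX+\nu p .
\end{equation}
In particular $\dot E+4qE\geq0$. As $E(C_0\tau)\geq-1$, \eqref{intq} shows that $E(s)\geq-C(\tau/s)^{4\ka}$ on $[C_0\tau,R]$. Integrating the second inequality in \eqref{mono} and using \eqref{carleman}, \eqref{psize}, we obtain
\begin{equation}\label{ER}
E(R)\geq c\int_{s_0}^R\big(|u_1|^2+\nu\big)\Big(\frac\tau s\Big)^{2\ka}\frac{ds}s-C\Big(\frac\tau{s_0}\Big)^{4\ka},\qquad C_0\tau\leq s_0\leq R .
\end{equation}
On the other hand $0<2k+\delta\leq3$ and, by \eqref{psize},
\begin{equation}\label{Edelta}
(2k+\delta)\,\delta=E(R)-p(R)\geq E(R)-Ce^{-2(\ka-\al)\sqrt L}.
\end{equation}
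By \eqref{reduce}, the last term is $o(e^{-2\ka\ell})$ as $L\to+\ii$.

\medskip
\emph{Step 3. A first bound for the excess.}
If $s\geq2\hat\rho$, then $B_s$ contains the disk $\{|x|<\hat\rho\}$, and so $\nu(s)\geq2\al\hat\rho^2/(\eps^2+\hat\rho^2)\geq\al$. Take $s_0=N\hat\rho$, where $N\geq C_0$ is a constant. By \eqref{reduce} we have $2s_0\leq R$ for large $L$, and \eqref{ER} gives
\[
E(R)\geq cN^{-2\ka}e^{-2\ka\ell}-CN^{-4\ka}e^{-4\ka\ell},
\]
with $c,C$ independent of $N$. We fix $N$ large and deduce from \eqref{Edelta} that
\begin{equation}\label{first}
\delta\geq ce^{-2\ka\ell}.
\end{equation}
If $\ka<1$ this is \eqref{goal}.

\medskip
\emph{Step 4. The case $\ka=1$.}
By \eqref{reduce} and \eqref{first}, for large $L$,
\[
\tfrac13\log L\leq\ell\leq\log L\qquad\text{and}\qquad0<\delta\leq e^{-\ell}.
\]
In particular $\rho=\hat\rho=\tau e^\ell$. Let $I=[\tau e^{2\ell/3},\tau e^{5\ell/6}]$. For $s\in I$ we have $e^{-\ell/3}\leq s/\rho\leq e^{-\ell/6}$ and $\tau/s\leq e^{-2\ell/3}$. We claim that
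\begin{equation}\label{claim}
|u_1(s)|^2+\nu(s)\geq c\,\frac{s^2}{\rho^2},\qquad s\in I .
\end{equation}
If $\eps\geq|x_0|$, then $\D h\geq c/\rho^2$ in $B_s$, and the claim follows. If $\eps<|x_0|$, then $|\nabla h(x_0)|\geq\sqrt2\,\al/\rho$, while $|D^2h|\leq C/\rho^2$ in $B_s$. Hence $|h_1(s)|\geq\al s/(2\rho)$ for large $L$. So it suffices to show that $|v_1(s)|=o(s/\rho)$, uniformly on $I$, as $L\to+\ii$.

Since $-1\leq q\leq2$ on $(0,R]$, by \eqref{system} there is $R'\in[R/2,R]$ with $X(R')\leq C$. As $\rho=o(R)$, we have $|h_1(R')|\leq C$. Thus \eqref{carleman} and \eqref{psize} give
\[
\frac s{R'}|v_1(R')|\leq C\frac sR\Big(1+\frac R\tau\Big(\frac\rho R\Big)^\al\Big)\leq C\,\frac s\rho\,e^{2\ell-\al\sqrt L}=o\Big(\frac s\rho\Big).
\]
In $B_{R'}$ we write $v$ as the sum of $H_{R'}$ and of the Green potential of $Ve^u$. The first Fourier coefficient of $H_{R'}$ on $\pa B_s$ is $(s/R')v_1(R')$. That of the Green function of $B_{R'}$, with pole at distance $r$ from $x_0$, has modulus
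\[
\frac1{4\pi}\Big(\min\Big\{\frac rs,\frac sr\Big\}-\frac{rs}{R'^2}\Big)\leq\frac1{4\pi}\min\Big\{\frac rs,1\Big\}.
\]
Therefore, by \eqref{qlow},
\begin{align*}
\Big|v_1(s)-\frac s{R'}v_1(R')\Big|&\leq\int_0^{R}\min\Big\{\frac rs,1\Big\}\,q'(r)\,dr\\
&=\frac1s\int_0^s\big(q(R)-q(r)\big)\,dr\leq\delta+C\frac\tau s=o\Big(\frac s\rho\Big).
\end{align*}
This proves \eqref{claim}. Now \eqref{ER}, with $s_0=\tau e^{2\ell/3}$, gives $E(R)\geq c\,\ell e^{-2\ell}-Ce^{-8\ell/3}$. By \eqref{Edelta} we conclude that $\delta\geq c\,e^{-2\ell}\log L$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} for $0<\al<\ka$]
Since $R\leq\sqrt\tau$, Proposition \ref{excess} applies with $k$ given by \eqref{k}, and $(\ka-k)L\leq2A$. As $\Phi$ is increasing and $S\geq\sup_Kv$, we obtain \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}, {\rm(b)} $\Rightarrow$ {\rm(a)}]
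We take $\ka=1$, so that $1/\mu=C_*(\al)$ and $\beta=2\al_+/(1+\al)$. If $\al\leq0$, then (b) and \eqref{modulus} imply \eqref{CL}, and Theorem \ref{thm:linear} applies. Let $\al>0$. Since $\log\frac1{2R}=L-\sqrt L-\log2$, (b) gives
\[
\eta:=\omega(2R)\leq\frac{\beta\log\Lambda+C}{L-\sqrt L-\log2},\qquad\text{whence}\qquad\eta L\leq\beta\log\Lambda+C .
\]
Proposition \ref{excess} applies with $k=e^{-\eta/2}$, for which $2(1-k)L\leq\eta L$. By \eqref{PhiL} we get $\mu S+\inf_\om v\leq C$, and (a) follows from \eqref{select}.
\end{proof}

\section{The inequalities are sharp}\label{sec5}

Our examples are radially decreasing solutions on the whole plane, so that $\sup_Kv=v(0)$ when $0\in K$. The potential drops from $b$ to $k^2b$ across a thin annulus, placed where the mass reaches $4\pi$. For $\al\leq0$ they are continuous versions of the known solutions of minimal mass, compare \cite{CL,Cos}. In this section $L$ and $\ell$ are free parameters. We fix $R_0\geq1$ with $\om\subset\{|x|<R_0\}$, and we put $T=L+\log R_0$.

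\begin{lemma}\label{radial}
Let $\al\geq0$, $k=e^{-\eta/2}\in[\sqrt{a/b},1]$, $L\geq1$, $0\leq\ell\leq L$ and $\eps=e^{\ell-L}$. There are a radial Lipschitz function $V$ on $\R^2$, with
\begin{equation}\label{Vex}
k^2b\leq V\leq b,\qquad|\nabla\log V|\leq C\eta Le^L,
\end{equation}
and a radially decreasing solution $v$ of \eqref{eq} in $\R^2$, such that
\begin{gather}
S:=v(0)=2(1+\al)L-2\al\ell+\log(8/b),\label{Sex}\\
\inf_{|x|<R_0}v\geq S-2(1+k)L-C-C\al J,\label{Iex}
\end{gather}
where
\[
J=Le^{-2\ell}\Big(1+\int_0^\ell e^{2(1-k)t}dt\Big)+\int_\ell^T(T-t)\,e^{2(\al-k)t-2\al\ell}dt .
\]
\end{lemma}

\begin{proof}
Let $t=L+\log|x|$, and write $v=S+U(t)$ and $V=be^{-\chi(t)}$, with $S$ as in \eqref{Sex}. The radial Cauchy problem for \eqref{eq} with $v(0)=S$ becomes
\[
-U''=2p,\qquad p:=4e^{2t}\big(1+e^{2(t-\ell)}\big)^\al e^{U-\chi},\qquad U(-\ii)=U'(-\ii)=0 .
\]
Its solution is negative and decreasing, and hence global. Put
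\[
q=-1-\frac{U'}2,\qquad G=q^2+p,\qquad\nu=\frac{2\al e^{2(t-\ell)}}{1+e^{2(t-\ell)}}.
\]
Then $q'=p$ and $p'=(\nu-2q-\chi')p$, so that
\begin{equation}\label{Gid}
(e^\chi G)'=e^\chi\big(\nu p+\chi'q^2\big),\qquad G(-\ii)=1 .
\end{equation}

We start with $\chi=0$. Then $G\geq1$, that is, $q'\geq1-q^2$. Since $1+q\sim2e^{2t}$ as $t\to-\ii$, it follows that $q\geq\tanh t$. Thus $q$ vanishes at some $t_1\leq0$. Also $1=\int_{-\ii}^{t_1}p\leq2^{1+\al}e^{2t_1}$, so $t_1\geq-C$. We keep the solution unchanged up to $t_1$, and continue it with
\[
\chi(t)=\eta\min\{1,\,L(t-t_1)_+\}.
\]
Clearly \eqref{Vex} holds. By \eqref{Gid} we have $G\geq e^{-\chi}\geq k^2$, and so $q\geq k\tanh(k(t-t_1))$ for $t\geq t_1$. Hence $U(t)\leq-2(1+k)t+C$ for $t\geq0$, and
\begin{equation}\label{nup}
\nu p\leq C\al\begin{cases}e^{4t-2\ell},&\text{if }t\leq0,\\ e^{2(1-k)t-2\ell},&\text{if }0\leq t\leq\ell,\\ e^{2(\al-k)t-2\al\ell},&\text{if }t\geq\ell.\end{cases}
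\end{equation}
For $t\leq1$ we have $p\leq Ce^{2t}$. Therefore $U(1)\geq-C$, and $0\leq q\leq C/L$ on the support of $\chi'$. Integrating \eqref{Gid}, we find for $t\geq1$
\[
2k\,(q(t)-k)\leq G(t)-k^2\leq\frac C{L^2}+\int_{-\ii}^t\nu p .
\]
We insert this in $U'=-2(1+q)$, integrate over $[1,T]$ and use \eqref{nup}. The result is $U(T)\geq-2(1+k)L-C-C\al J$, which is \eqref{Iex}.
\end{proof}

\begin{lemma}\label{radialneg}
Let $-1<\al\leq0$, $k=e^{-\eta/2}\in[\sqrt{a/b},1]$, and let $L$ be large. There is a Lipschitz function $V$ satisfying \eqref{Vex} such that, for all sufficiently small $\eps>0$, \eqref{eq} has a radially decreasing solution with
\[
S:=v(0)=2(1+\al)L+\log\frac{8(1+\al)^2}b,\qquad\inf_{|x|<R_0}v\geq-kS-C .
\]
\end{lemma}

\begin{proof}
Let $v_0,V_0$ be the radial profiles given by Lemma \ref{radial} for the exponent $0$, with $(1+\al)L$ in place of $L$. The functions
\[
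v(x)=v_0(|x|^{1+\al})+2\log(1+\al),\qquad V(x)=V_0(|x|^{1+\al})
\]
satisfy \eqref{eq} with $\eps=0$ and all the stated estimates. Now keep $S$ and $V$ fixed. The radial solution with parameter $\eps$ satisfies $v\leq S$ and
\[
v(r)=S-\int_0^rs\log\frac rs\,(\eps^2+s^2)^\al V(s)e^{v(s)}ds .
\]
The function $s^{1+2\al}\log(R_0/s)$ is integrable on $(0,R_0)$. By dominated convergence and Gronwall's lemma, as $\eps\to0^+$ these solutions converge uniformly on $[0,R_0]$ to the one with $\eps=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
We take $k=\ka$ and $L$ large. For $\al\leq0$ the statement is contained in Lemma \ref{radialneg}. For $\al>0$ we use Lemma \ref{radial} with the following choices of $\ell$.

\smallskip
\emph{Case $0<\al<\ka$.} Let $e^{2\ka\ell}=\Lambda$, with $\Lambda$ as in Section \ref{sec4}. Then $J\leq CLe^{-2\ka\ell}$ if $\ka<1$, and $J\leq CL(1+\ell)e^{-2\ell}$ if $\ka=1$. In both cases $J\leq C$. By \eqref{Sex} we have $(1+\mu)S=2(1+\ka)L-\beta\log\Lambda+O(1)$, and so \eqref{Iex} gives
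\begin{equation}\label{lower}
\mu S+\inf_\om v\geq2(\ka-k)L-\beta\log\Lambda-C .
\end{equation}
Since $k=\ka$, this means that $\Phi(S)+\inf_\om v\geq-C$.

\smallskip
\emph{Case $\al=\ka$.} Let $e^{\ka\ell}=L$. Then $J\leq CL^2e^{-2\ka\ell}=C$, and
\[
\inf_\om v\geq-2\ka\ell-C\geq-2\log S-C .
\]

\emph{Case $\al>\ka$.} Let $\ell=(1-\ka/\al)L$. The first term of $J$ tends to zero, and the second equals $\int_\ell^T(T-t)e^{2(\al-\ka)(t-L)}dt\leq C$. Since $S=2(1+\ka)L+O(1)$, we get $\inf_\om v\geq-C$.

\smallskip
In each case $\eps=e^{\ell-L}\to0^+$ as $L\to+\ii$. Moreover $S$ depends continuously on $L$ and tends to $+\ii$, so it takes every large value.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:modulus}]
Take $\ka=1$ and assume that (b) fails. Then there are $N_n\to+\ii$ and $A_n\to+\ii$ such that, with $r_n=e^{-N_n}$,
\[
\eta_n:=\frac{\beta\log(N_n\log N_n)+A_n}{N_n}\leq\omega(r_n).
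\]
After decreasing $A_n$, we may assume that $A_n\leq\log N_n$. Let
\[
L_n=N_n-2\log N_n,\qquad k_n=e^{-\eta_n/2}.
\]
Then $1-k_n\leq C(\log L_n)/L_n$ and
\begin{equation}\label{kn}
2(1-k_n)L_n=\beta\log(L_n\log L_n)+A_n+o(1).
\end{equation}
If $\al\leq0$, let $v_n,V_n$ be given by Lemma \ref{radialneg}, with $0<\eps_n\leq1/n$. If $\al>0$, let them be given by Lemma \ref{radial}, with $e^{2\ell_n}=L_n\log L_n$. In both cases $\eps_n\to0^+$, $V_n\to b$ uniformly, and \eqref{ab} holds for large $n$. By \eqref{Vex}, $|\nabla\log V_n|\leq C\eta_n/(N_nr_n)\leq\eta_n/r_n$ for large $n$. Since $\omega$ is concave and nondecreasing,
\[
|\log V_n(x)-\log V_n(y)|\leq\eta_n\min\Big\{1,\frac{|x-y|}{r_n}\Big\}\leq\omega(|x-y|),
\]
which is \eqref{modulus}.

Put $S_n=v_n(0)$. If $\al\leq0$, then $\mu=1$, $\beta=0$, and by \eqref{kn}
\[
S_n+\inf_\om v_n\geq(1-k_n)S_n-C\geq(1+\al)A_n-C .
\]
If $\al>0$, then $(1-k_n)\ell_n\to0$, so that again $J\leq CL_n(1+\ell_n)e^{-2\ell_n}\leq C$. Hence \eqref{lower} holds with $k=k_n$, and by \eqref{kn}
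\[
\mu S_n+\inf_\om v_n\geq A_n-C .
\]
As $1/\mu=C_*(\al)$, in both cases $\sup_Kv_n+C_*(\al)\inf_\om v_n\to+\ii$. In particular (a) fails.
\end{proof}

\section{Appendix: Huber's inequality}

We have used the following isoperimetric inequality, proved in \cite{Hu}; see also \cite{Ban}. Here $f^-=\max\{-f,0\}$.

\begin{lemma}\label{huber}
Let $D\subset\R^2$ be a smooth, bounded and simply connected domain, and let $\varphi$ be smooth in a neighborhood of $\overline D$. Then
\[
\Big(\int_{\pa D}e^{\varphi/2}\Big)^2\geq\Big(4\pi-\int_D(\D\varphi)^-\Big)\int_De^{\varphi}.
\]
\end{lemma}

\end{document}
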